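\documentclass[12pt,prd,onecolumn,amsmath,amssymb,aps]{revtex4-1}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}^2}
\newcommand{\MH}{\mathcal{M}_H^2}
\newcommand{\T}{\mathrm{T}}
\allowdisplaybreaks

\begin{document}

\title{Pseudo-Nambu-Goldstone dark matter and extended Higgs sectors:\\
cancellation of nucleon scattering beyond tree level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider pseudo-Nambu-Goldstone dark matter coupled to an arbitrary renormalizable Higgs sector, and derive its complete scattering amplitude off nucleons at the first nonvanishing order.
The one-loop part is elementary.
The two-loop gluon part, which is of the same order, is gauge independent and vanishes in the Nambu-Goldstone limit.
We then find necessary and sufficient conditions for the whole amplitude to vanish at every dark matter mass.
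For a nonzero portal coupling there is no solution with one Higgs doublet, and there is exactly one family of solutions in the softly broken $Z_2$ two-doublet model.
In this family the known tree-level cancellation extends to the next order, while annihilation remains unsuppressed.
We also obtain an upper bound on the cross section that holds for every dark matter mass and any number of doublets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The gravitational evidence for dark matter (DM) is extensive, and the freeze-out of a weak-scale particle is one of the simplest explanations of its abundance~\cite{Bertone}.
The couplings needed for freeze-out usually make the same particle scatter off nuclei.
Such scattering is tightly constrained: LZ excludes spin-independent DM-nucleon cross sections down to $2.2\times10^{-48}~\mathrm{cm}^2$~\cite{LZ}.

The tension is relieved if the DM particle $\chi$ is a pseudo-Nambu-Goldstone boson (pNGB) of a global symmetry broken by a quadratic term.
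Its tree-level scattering amplitude then vanishes at zero momentum transfer~\cite{Gross,Karamitros,Cai}.
Jiang, Cai, Yu, Zeng, and Zhang~\cite{Jiang} established this cancellation for two Higgs doublets with the four usual types of Yukawa couplings.
They did not compute the loop corrections, but expected cross sections typically below about $10^{-50}~\mathrm{cm}^2$.

For one doublet, the loop corrections were calculated in Refs.~\cite{Azevedo,Ishiwata}, which disagree for light DM.
Reference~\cite{Ishiwata} includes two-loop diagrams with a top loop and external gluons.
These are of the same order as the one-loop diagrams, but the result does not vanish as $m_\chi\to0$.
Reference~\cite{Glaus} found that its approximation to the gluon terms also fails in this limit and is gauge dependent.
Loop amplitudes for larger dark sectors are given in Refs.~\cite{Alanne,Abe1,Abe2}, where the last two use the vanishing at $m_\chi=0$ to organize the calculation.
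The one-doublet amplitude has accidental blind spots~\cite{Azevedo}.
It also vanishes for degenerate scalars, but there the portal coupling itself is zero~\cite{Azevedo,Cho}.

For two doublets, the most complete calculation we know is that of Biek\"otter, Gabriel, Olea Romacho, and Santos~\cite{Biekotter}.
They evaluated the one-loop vertex and mediator corrections, provided them as numerical routines, and showed that future experiments can probe the model.
They also checked diagrammatically that the counterterms and the loops of fermions, gauge bosons, and charged and $CP$-odd Higgs bosons cancel.
Box diagrams and their two-loop gluon counterparts were omitted.

In this paper, we go beyond these results in three ways.
First, we derive the complete leading amplitude for any Higgs sector, Eqs.~\eqref{eq:master} and \eqref{eq:radial}, and identify the diagram that restores the Nambu-Goldstone limit of the gluon terms.
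Second, we determine when this amplitude vanishes for all $m_\chi$.
In the model of Ref.~\cite{Jiang}, this happens precisely for the family \eqref{eq:family}.
Third, we replace the estimate of Ref.~\cite{Jiang} by an upper bound, Eq.~\eqref{eq:bound}.
Our method borrows two classic ideas: obtaining a zero-momentum amplitude by differentiating a mass~\cite{SVZ,Kniehl}, and writing a mass shift as a Euclidean integral over a forward amplitude~\cite{Cottingham}.
All results are analytic.

Section~\ref{sec:model} defines the models, and Sec.~\ref{sec:amp} derives the amplitude.
The cancellation conditions and the bound are proved in Sec.~\ref{sec:phen}, and we conclude in Sec.~\ref{sec:concl}.
Appendix~\ref{app:loop} evaluates the loop functions, and Appendix~\ref{app:check} compares with the diagrammatic one-doublet result.

\section{Model details}
\label{sec:model}

In this section, we introduce a notation that covers a general Higgs sector, with the two-doublet model of Ref.~\cite{Jiang} as the main example.

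\subsection{Scalar potential}

Let $\phi_a$ be the real, canonically normalized components of the Higgs multiplets, and let $S$ be a complex gauge singlet that couples only to scalars.
We take
\begin{equation}\label{eq:V}
V=V_H(\phi)+\left[P(\phi)-m_S^2\right]|S|^2+\frac{\lambda_S}{2}|S|^4-\frac{m_\chi^2}{4}\left(S^2+\mathrm{H.c.}\right),
\end{equation}
where $V_H$ and the portal operator $P$ are gauge-invariant polynomials of degree at most four and two.
We expand $S=(v_s+s+i\chi)/\sqrt2$ around a vacuum expectation value (VEV) $v_s\neq0$.
The two components of $S$ then feel a common operator $U$,
\begin{equation}\label{eq:U}
\frac{\partial V}{\partial s}=(v_s+s)U,\quad
\frac{\partial V}{\partial\chi}=\chi(U+m_\chi^2),\quad
U\equiv P+\lambda_S|S|^2-m_S^2-\frac{m_\chi^2}{2}.
\end{equation}
At the stationary point $U=0$, so $m_\chi$ is the tree-level DM mass.
Whenever we vary $m_\chi$, we hold $m_S^2+m_\chi^2/2$ fixed, so that the VEVs and the other masses do not change.

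The two-doublet model has $P=\kappa_1|\Phi_1|^2+\kappa_2|\Phi_2|^2$ and
\begin{eqnarray}
V_H&=&m_{11}^2|\Phi_1|^2+m_{22}^2|\Phi_2|^2-m_{12}^2(\Phi_1^\dag\Phi_2+\mathrm{H.c.})
+\frac{\lambda_1}{2}|\Phi_1|^4+\frac{\lambda_2}{2}|\Phi_2|^4\nonumber\\
&&+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dag\Phi_2|^2+\frac{\lambda_5}{2}\left[(\Phi_1^\dag\Phi_2)^2+\mathrm{H.c.}\right],
\end{eqnarray}
with real coefficients and $\lambda_1,\lambda_2>0$.
The VEVs $v_1=v\cos\beta$ and $v_2=v\sin\beta$ are both nonzero, with $v=246~\mathrm{GeV}$.
We denote the $CP$-even fluctuations by $\rho_{1,2}$ and set $\lambda_{345}=\lambda_3+\lambda_4+\lambda_5$.

\subsection{Mass eigenstates}

In an $R_\xi$ gauge, $s$ mixes only with the physical neutral Higgs fields, to which the indices $a,b,c$ now refer.
If $CP$ is conserved, the $CP$-even fields suffice.
At the vacuum we define
\begin{equation}
b_a=\partial_aP,\quad \kappa_{ab}=\partial_a\partial_bP,\quad
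(\MH)_{ab}=\partial_a\partial_bV,\quad T_{abc}=\partial_a\partial_b\partial_cV_H.
\end{equation}
The mass-squared matrix of $(\phi_a,s)$ and the vector of their couplings to $\chi^2/2$ are
\begin{equation}\label{eq:M}
\M=\begin{pmatrix}\MH&v_sb\\ v_sb^\T&\lambda_Sv_s^2\end{pmatrix},\quad
g=\begin{pmatrix}b\\ \lambda_Sv_s\end{pmatrix},\quad\text{so that}\quad \M e_s=v_sg,
\end{equation}
where $e_s$ is the unit vector along $s$.
We assume that $\M$ is positive definite, and call its eigenstates $h_i$, with $h_1$ the lightest.

For a squared Euclidean momentum $z\geq0$, we introduce
\begin{equation}\label{eq:defs}
w(z)=(z+\MH)^{-1}b,\quad \Sigma(z)=b\cdot w,\quad \ell(z)=\lambda_S-\Sigma,\quad
\Delta_s(z)=\frac{1}{z+v_s^2\ell}.
\end{equation}
Block inversion shows that $\Delta_s=e_s^\T(z+\M)^{-1}e_s$ is the $s$ propagator.
Since $\det\M=v_s^2\,\ell(0)\det\MH$, positivity gives
\begin{equation}\label{eq:ell}
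0<\ell(0)\leq\ell(z)\leq\lambda_S.
\end{equation}

\subsection{Yukawa couplings}

We write the couplings of the Higgs fluctuations to quarks as $\mathcal{L}=-\sum_a\phi_aY_a$, where the $Y_a$ are quark bilinears.
The nucleon $N$ will enter through two QCD matrix elements,
\begin{equation}\label{eq:jC}
j_a=\langle N|Y_a|N\rangle,\quad
C_{ab}(k)=\int d^4x\,e^{ik\cdot x}\langle N|Y_a(x)Y_b(0)|N\rangle.
\end{equation}
Here the correlator is Euclidean and vacuum terms are subtracted.
The nucleon is at rest, spin averaged, and normalized to unit density.

For explicit formulas we take $Y_a=\sum_qy_{q,a}\bar qq$ and set $\langle N|m_q\bar qq|N\rangle=m_Nf_q$.
At leading order in $\alpha_s$, the heavy quarks $Q=c,b,t$ have $f_Q=2f_G/27$, where $f_G=1-f_u-f_d-f_s$ and $\langle N|(\alpha_s/\pi)G^a_{\mu\nu}G^{a\mu\nu}|N\rangle=-8m_Nf_G/9$~\cite{SVZ}.
With $f_N=\sum_qf_q\simeq0.3$, the two-doublet model has
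\begin{equation}\label{eq:j}
j=m_N\times\begin{cases}
(0,\ f_N/v_2), & \text{type I and lepton specific},\\
\big((f_d+f_s+f_b)/v_1,\ (f_u+f_c+f_t)/v_2\big), & \text{type II and flipped}.
\end{cases}
\end{equation}

We also use the known heavy-quark loop with two scalar and two gluon legs, Eqs.~(A.32)--(A.34) of Ref.~\cite{Ishiwata}.
For scalars of Euclidean momentum $k$, it is equivalent to the Lagrangian term $-\frac{1}{16}I_Q(k^2)(y_Q\cdot\phi)^2(\alpha_s/\pi)G^a_{\mu\nu}G^{a\mu\nu}$, where
\begin{eqnarray}
I_Q(z)&=&\frac{1}{2z}\left[\frac{3-\eta^2}{\eta^2}+\frac{(\eta^2-1)(\eta^2+3)}{2\eta^3}\ln\frac{\eta+1}{\eta-1}\right]\nonumber\\
&=&\int_0^1dx\,x(1-x)\frac{4m_Q^2+x(1-x)z}{[m_Q^2+x(1-x)z]^2},\qquad \eta=\sqrt{1+4m_Q^2/z}.
\label{eq:IQ}
\end{eqnarray}
It follows that
\begin{equation}\label{eq:Cheavy}
C(k)=\frac{m_Nf_G}{9}\sum_QI_Q(k^2)\,y_Qy_Q^\T,\qquad 0<I_Q(z)\leq I_Q(0)=\frac{2}{3m_Q^2}.
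\end{equation}
The value at $k=0$ agrees with the second derivative of the nucleon energy $m_Nf_Q\ln m_Q$, which confirms the sign and normalization.
Equation~\eqref{eq:Cheavy} neglects light-quark Yukawa couplings in $C$, power corrections in $\Lambda_\mathrm{QCD}/m_Q$, and terms of relative order $\alpha_s$, including the gluon twist-2 operator.
We call this the heavy-quark approximation.

\section{DM-nucleon scattering amplitude}
\label{sec:amp}

In this section, we compute the amplitude $\A$ at zero velocity and zero momentum transfer, normalized by
\begin{equation}\label{eq:sigma}
\mathcal{L}_\mathrm{eff}=-\frac12\A\,\chi^2\bar NN,\qquad
\sigma_\mathrm{SI}=\frac{m_N^2\,\A^2}{4\pi(m_\chi+m_N)^2}.
\end{equation}
Very light mediators, for which the momentum transfer matters~\cite{AbeToma}, are not considered.

\subsection{Power counting and nucleon background}

The number of loops is not a good ordering parameter, because the nucleon matrix element of $\alpha_sG^a_{\mu\nu}G^{a\mu\nu}$ is not small.
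We instead keep all masses and $\alpha_s$ fixed and introduce a formal parameter $\epsilon$.
Quartic couplings count as $\epsilon$, the cubic, Yukawa, and electroweak gauge couplings as $\epsilon^{1/2}$, and VEVs as $\epsilon^{-1/2}$.
Single Higgs exchange is then $\mathcal{O}(\epsilon)$.
One-loop quark diagrams and two-loop gluon diagrams are both $\mathcal{O}(\epsilon^2)$, and we will obtain this order completely.

We first integrate out quarks and gluons at fixed electroweak boson fields.
The forward $N\to N$ amplitude in this background is a translation-invariant functional,
\begin{equation}
\Gamma_N=\int d^4x\,j_a\phi_a-\frac12\int_k\phi_a(-k)C_{ab}(k)\phi_b(k)+\cdots,\qquad \int_k\equiv\int\frac{d^4k}{(2\pi)^4},
\end{equation}
which does not contain $S$.
The dots stand for terms with other bosons or with more legs.
Terms linear in a vector field can be dropped, because a forward vector matrix element of the real scalar $\chi$ is proportional to $p_\mu$ and must also be even in $p$.

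The amplitude $\A$ is the one-$\chi$ matrix element of $\Gamma_N$.
If we add $n\Gamma_N$ to the Euclidean action, first-order perturbation theory therefore gives
\begin{equation}\label{eq:FH}
\A=\delta m_\mathrm{pole}^2,\qquad \delta\equiv\left.\frac{\partial}{\partial n}\right|_{n=0},
\end{equation}
where $m_\mathrm{pole}$ is the energy of $\chi$ at rest.
A term of $\Gamma_N$ with $r$ legs is $\mathcal{O}(\epsilon^{r/2})$, while an ordinary bosonic vertex is $\mathcal{O}(\epsilon^{r/2-1})$.
Counting $n$ as $1/\epsilon$ thus makes $n\Gamma_N$ part of the classical action, and the $l$-loop pole mass of this deformed theory gives the $\mathcal{O}(\epsilon^{l+1})$ term of $\A$.
A vacuum quark loop, with all its QCD corrections, counts as one loop.

The source $j$ displaces the classical VEVs by $n(\zeta,\zeta_s)$, where
\begin{equation}\label{eq:zeta}
\M\begin{pmatrix}\zeta\\ \zeta_s\end{pmatrix}=-\begin{pmatrix}j\\0\end{pmatrix},\qquad
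\A_0\equiv b\cdot\zeta=-\lambda_Sv_s\zeta_s.
\end{equation}
The last equality is the bottom row of the matrix equation.
The quantity $\A_0$ is the contribution of the portal vertex alone, and it sets the size of the amplitude in an ordinary Higgs-portal model.
Since $\Gamma_N$ does not contain $S$, the condition $U=0$ and the structure of Eq.~\eqref{eq:M} survive at $n\neq0$.
The classical mass of $\chi$ is therefore independent of $n$, which is the cancellation of Refs.~\cite{Gross,Jiang}.

\subsection{Complete amplitude at the first nonvanishing order}

We now show that, for any Higgs sector and to all orders in QCD, the $\mathcal{O}(\epsilon^2)$ amplitude is
\begin{equation}\label{eq:master}
\A=\int_k\frac{4m_\chi^2k_4^2}{k^4+4m_\chi^2k_4^2}\,\Delta_s^2
\left\{k^2\left[R+w^\T C(k)w\right]-\frac{2\A_0}{\lambda_S}\ell^2\right\},
\end{equation}
where $\Delta_s$, $w$, $\ell$, and
\begin{equation}\label{eq:R}
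R(z)=2w^\T\kappa\zeta+\frac{\A_0}{\lambda_S}w^\T\kappa w-T_{abc}w_aw_b\zeta_c
\end{equation}
are evaluated at $z=k^2$.

We use dimensional regularization and bare fields, and expand around the exact VEVs of the deformed theory.
Let $\Delta(k)$ be its tree-level propagator matrix for the bosons other than $\chi$.
By Eq.~\eqref{eq:U}, $\partial^2V/\partial\chi^2=m_\chi^2+U+\lambda_S\chi^2$, and the only cubic vertices of $\chi$ are given by $g$.
Through one loop, the inverse $\chi$ propagator is thus
\begin{equation}\label{eq:Gamma}
\Gamma_\chi(p)=p^2+m_\chi^2+\langle U\rangle+\int_k\frac{\lambda_S-g^\T\Delta(k)g}{(k+p)^2+m_\chi^2}.
\end{equation}
The $\lambda_S$ term is $\lambda_S\langle\chi^2\rangle$ with the loop momentum shifted.
All other seagull diagrams, all tadpoles, and all counterterms except the $n$-independent one of $m_\chi^2$ are contained in $\langle U\rangle$.

These diagrams need not be evaluated separately.
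The exact field equation of $s$ is $\langle(v_s+s)U\rangle=0$, and the part of $U$ linear in the fluctuations has coefficient $g$.
Hence, up to two-loop terms,
\begin{equation}\label{eq:Uvev}
\langle U\rangle=-\frac{1}{v_s}\int_ke_s^\T\Delta(k)g.
\end{equation}
Equation~\eqref{eq:M} gives $\Delta^{-1}e_s=k^2e_s+v_sg$, also at $n\neq0$.
With $\Delta_{ss}=e_s^\T\Delta e_s$, this implies
\begin{equation}\label{eq:ward}
\Delta g=\frac{e_s-k^2\Delta e_s}{v_s},\qquad
\lambda_S-g^\T\Delta g=\frac{k^2(1-k^2\Delta_{ss})}{v_s^2}.
\end{equation}
Inserting Eqs.~\eqref{eq:Uvev} and \eqref{eq:ward} into Eq.~\eqref{eq:Gamma}, and setting $p^2=-m_\chi^2$ in the loop, we find
\begin{equation}\label{eq:pole}
m_\mathrm{pole}^2=m_\chi^2+\int_k\frac{2k\cdot p}{k^2+2k\cdot p}\,\frac{k^2\Delta_{ss}(k)-1}{v_s^2}.
\end{equation}

It remains to differentiate with respect to $n$.
The first-order change of $\Delta_{ss}$ involves only fields that mix with $s$ at $n=0$.
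To this order, $\Delta_{ss}$ is therefore given by Eq.~\eqref{eq:defs} at the displaced VEVs, with $\MH\to\MH-nC(k)$.
The displacement \eqref{eq:zeta} gives
\begin{equation}\label{eq:variations}
\delta v_s^2=-\frac{2\A_0}{\lambda_S},\quad \delta b=\kappa\zeta,\quad
\delta(\MH)_{ab}=T_{abc}\zeta_c-\frac{\A_0}{\lambda_S}\kappa_{ab}.
\end{equation}
Thus $R=2w\cdot\delta b-w^\T\delta\MH w$ is the change of $\Sigma$ caused by the displacement, and $\delta\ell=-R-w^\T Cw$.
Consequently,
\begin{equation}\label{eq:deriv}
\delta\,\frac{k^2\Delta_{ss}-1}{v_s^2}=-\delta\,\frac{\ell}{k^2+v_s^2\ell}
=\Delta_s^2\left[k^2(R+w^\T Cw)+\ell^2\,\delta v_s^2\right].
\end{equation}
This expression is even in $k$, so we may average the kernel of Eq.~\eqref{eq:pole} over $k\to-k$.
For $\chi$ at rest, $k\cdot p=im_\chi k_4$.
The continuation to this point crosses no singularity, since $k^2+2iEk_4+m_\chi^2-E^2\neq0$ for $0\leq E<m_\chi$.
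The averaged kernel is $4m_\chi^2k_4^2/(k^4+4m_\chi^2k_4^2)$, which proves Eq.~\eqref{eq:master}.

The integrand of Eq.~\eqref{eq:master} falls as $k^{-6}$ and contains no gauge parameter.
Charged scalars, gauge bosons, and vacuum fermion loops do not appear in it.
The cancellations checked for particular models in Refs.~\cite{Azevedo,Biekotter} therefore hold for every Higgs sector.

\subsection{Explicit form}

In the heavy-quark approximation, $C$ depends only on $k^2$.
The angular integral, evaluated in Appendix~\ref{app:loop}, then gives
\begin{equation}\label{eq:radial}
\A=\frac{1}{16\pi^2}\int_0^\infty dz\,K(z/m_\chi^2)\,\W(z),\qquad
K(\tau)=\frac{4}{(\sqrt{\tau+4}+\sqrt\tau)^2}.
\end{equation}
The weight $\W=\W_1+\W_G$ is independent of $m_\chi$.
Its one-loop and two-loop gluon parts are
\begin{equation}\label{eq:W}
\W_1=z\Delta_s^2\left(zR-\frac{2\A_0}{\lambda_S}\ell^2\right),\qquad
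\W_G=\frac{m_Nf_G}{9}z^2\Delta_s^2\sum_QI_Q(z)(y_Q\cdot w)^2.
\end{equation}
We split $\A=\A_1+\A_G$ accordingly.
Note that $\W=\mathcal{O}(z)$ as $z\to0$ and $\W=\mathcal{O}(1/z)$ as $z\to\infty$.

The one-loop part is elementary.
By Eq.~\eqref{eq:ward}, $\W_1=\delta[g^\T(z+\M)^{-1}g]$.
Taking components of $g$, $\delta g$, and $\delta\M$ in the vacuum mass eigenbasis, we have
\begin{equation}\label{eq:W1}
\W_1=\sum_i\frac{2g_i\,\delta g_i}{z+m_{h_i}^2}-\sum_{i,j}\frac{g_ig_j\,\delta\M_{ij}}{(z+m_{h_i}^2)(z+m_{h_j}^2)}.
\end{equation}
Partial fractions then yield
\begin{equation}\label{eq:closed}
\A_1=\frac{1}{16\pi^2}\left[2\sum_ig_i\,\delta g_i\,L_i+\sum_{i,j}g_ig_j\,\delta\M_{ij}\frac{L_i-L_j}{m_{h_i}^2-m_{h_j}^2}\right],
\end{equation}
where $L_i=L(m_{h_i}^2/m_\chi^2)$, the quotient means a derivative for equal masses, and
\begin{equation}\label{eq:L}
L(r)\equiv\int_0^\infty\frac{K(\tau)\,d\tau}{\tau+r}=-1+\frac{r-2}{2}\ln r+\sqrt{r(4-r)}\,\arccos\frac{\sqrt r}{2}.
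\end{equation}
For $r>4$, the last term becomes $-\sqrt{r(r-4)}\,\mathrm{arccosh}(\sqrt r/2)$.

In the two-doublet model, the inputs in the basis $(\rho_1,\rho_2,s)$ follow from Eqs.~\eqref{eq:j} and \eqref{eq:zeta}:
\begin{align}
g&=(\kappa_1v_1,\ \kappa_2v_2,\ \lambda_Sv_s), &
\delta g&=(\kappa_1\zeta_1,\ \kappa_2\zeta_2,\ \lambda_S\zeta_s),\nonumber\\
\delta\M_{11}&=3\lambda_1v_1\zeta_1+\lambda_{345}v_2\zeta_2+\kappa_1v_s\zeta_s, &
\delta\M_{12}&=\lambda_{345}(v_2\zeta_1+v_1\zeta_2),\nonumber\\
\delta\M_{22}&=3\lambda_2v_2\zeta_2+\lambda_{345}v_1\zeta_1+\kappa_2v_s\zeta_s, &
\delta\M_{as}&=\kappa_a(v_s\zeta_a+v_a\zeta_s),
\label{eq:inputs}
\end{align}
and $\delta\M_{ss}=2\lambda_Sv_s\zeta_s$.
This covers all four Yukawa types.

At first order in the portal couplings, only the $\ell^2$ term of $\W$ survives, with $\ell=\lambda_S$.
The suppression relative to an ordinary Higgs portal is then the same for every Higgs sector,
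\begin{equation}\label{eq:weak}
\A\simeq-\frac{\lambda_S}{8\pi^2}F\!\left(\frac{\lambda_Sv_s^2}{m_\chi^2}\right)\A_0,\qquad
F(r)=\frac{d(rL)}{dr},\qquad F(1)=\frac{4\pi}{3\sqrt3}-2.
\end{equation}

\subsection{Gluon contribution and the Nambu-Goldstone limit}

Since $0<K(\tau)\leq1/\tau$, the gluon part obeys
\begin{equation}
0\leq\A_G\leq\frac{m_\chi^2}{16\pi^2}\int_0^\infty\frac{dz}{z}\,\W_G(z).
\end{equation}
It therefore vanishes as $m_\chi^2$ for light DM, whereas the gluon term of Ref.~\cite{Ishiwata} tends to a constant.

The origin of the difference can be seen in the individual diagrams.
The gluon-dressed quark loop changes the scalar propagators by $X=\Delta C\Delta$, where we now let the indices $A,B,D$ run over all scalars except $\chi$.
This insertion appears in a triangle, in a box, and in a third diagram where the dressed loop joins the $\chi$ line through a zero-momentum Higgs propagator:
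\begin{eqnarray}
\A_\mathrm{tri}&=&\frac12\int_kU_{AB}X_{AB},\qquad
\A_\mathrm{box}=-\int_k\frac{g^\T Xg}{k^2+2k\cdot p},\\
\A_\mathrm{med}&=&-\frac12\left[(\M)^{-1}g\right]_DV_{DAB}\int_kX_{AB}
=-\A_\mathrm{tri}-\frac{1}{v_s}\int_ke_s^\T Xg.
\end{eqnarray}
Subscripts on $U$ and $V$ denote derivatives.
The last step uses $(\M)^{-1}g=e_s/v_s$ and Eq.~\eqref{eq:U}.

Equation~(3.12) of Ref.~\cite{Ishiwata} contains the triangle and the box, but not $\A_\mathrm{med}$.
This diagram cancels the whole triangle, including its gauge-dependent loops of would-be Nambu-Goldstone bosons.
Moreover, $Ce_s=0$ and Eq.~\eqref{eq:ward} give $Xg=-k^2Xe_s/v_s$, so that
\begin{equation}
\A_\mathrm{tri}+\A_\mathrm{box}+\A_\mathrm{med}=\int_k\frac{2k\cdot p}{k^2+2k\cdot p}\,\frac{k^2X_{ss}}{v_s^2}.
\end{equation}
The sum vanishes at $p=0$ and reproduces the $C$ term of Eq.~\eqref{eq:master}.

\section{Phenomenological implications}
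\label{sec:phen}

In this section, we determine when the cancellation persists at $\mathcal{O}(\epsilon^2)$, and how large the cross section can be when it does not.

\subsection{Vanishing of the amplitude beyond tree level}

We will prove the following alternative for the amplitude \eqref{eq:radial}.
As a function of $m_\chi>0$, it either has only isolated zeros or vanishes identically.
The second case occurs if and only if
\begin{equation}\label{eq:criterion}
\A_0=0,\qquad R(z)\equiv0,\qquad y_Q\cdot w(z)\equiv0\quad(Q=c,b,t).
\end{equation}

These conditions are sufficient by Eq.~\eqref{eq:W}.
For the converse, note that $K(z/m_\chi^2)$ is analytic for $\mathrm{Re}\,m_\chi^2>0$, where its modulus is at most $4|m_\chi^2|/z$.
As $\W/z$ is integrable, $\A$ is analytic there too.
Its zeros are thus isolated unless $\A\equiv0$.

Suppose that $\A\equiv0$.
For $0<\mathrm{Re}\,\nu<1$, Eq.~\eqref{eq:mellin} gives
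\begin{equation}
0=\int_0^\infty\frac{dm_\chi^2}{(m_\chi^2)^{\nu+1}}\,\A
=\frac{\Gamma(2\nu+1)\Gamma(1-\nu)}{16\pi^2\,\nu\,\Gamma(\nu+2)}\int_0^\infty dz\,z^{-\nu}\,\W(z),
\end{equation}
where the double integral converges absolutely.
The prefactor has no zeros in this strip, so the uniqueness of the Mellin transform implies $\W\equiv0$.

Next we continue $\W$ to complex $z$.
Both $\W_1$ and the coefficient of each $I_Q$ are rational.
By Eq.~\eqref{eq:IQ}, $I_Q$ is analytic off the cut $z\leq-4m_Q^2$ and diverges as $(z+4m_Q^2)^{-3/2}$ at its end, so it is not meromorphic there.
If some coefficient were nonzero, take the lightest such quark.
All other terms of $\W$ would be meromorphic at $z=-4m_Q^2$, and $\W\equiv0$ would force $I_Q$ to be so as well.
Hence $y_Q\cdot w\equiv0$ for every $Q$, and $\W_1\equiv0$.

The last identity reads $zR=2\A_0\ell^2/\lambda_S$.
Setting $z=0$ and using $\ell(0)>0$ gives $\A_0=0$, and then $R\equiv0$.
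This establishes Eq.~\eqref{eq:criterion}.
The same argument shows that $\A_1$ alone vanishes identically if and only if the first two conditions hold.

\subsection{Solution with two Higgs doublets}

With one doublet and a nonzero portal coupling, $b$ and $\zeta$ are nonzero numbers.
Then $\A_0\neq0$, and only isolated blind spots are possible.
We now show that in the two-doublet model with $(\kappa_1,\kappa_2)\neq(0,0)$, the amplitude vanishes for all $m_\chi$ if and only if
\begin{equation}\label{eq:family}
\kappa_2=\lambda_{345}=m_{12}^2=0,\qquad\text{with type-I or lepton-specific Yukawa couplings}.
\end{equation}

For necessity we use only $\A_0=0$ and $R\equiv0$, so the conclusion also applies to $\A_1$ alone.
The first condition gives $\zeta_s=0$ and $\MH\zeta=-j$, whence $\zeta\neq0$.
The second says that the displacement leaves $\Sigma(z)$ unchanged.
Expanding at large $z$, we get $\delta(b^\T b)=\delta(b^\T\MH b)=0$.
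The equations $\A_0=0$ and $\delta(b^\T b)=0$ read
\begin{equation}\label{eq:two}
\kappa_1v_1\zeta_1+\kappa_2v_2\zeta_2=0,\qquad \kappa_1^2v_1\zeta_1+\kappa_2^2v_2\zeta_2=0.
\end{equation}

Assume first that $\kappa_1=\kappa_2$, and let $\mathbf{v}=(v_1,v_2)$.
At fixed $S$, the potential has only quadratic and quartic terms in the doublets, so stationarity implies $T_{abc}v_bv_c=3(\MH\mathbf{v})_a$.
Therefore
\begin{equation}
\delta(b^\T\MH b)=(2+3)\,\kappa_1^2\,\mathbf{v}^\T\MH\zeta=-5\kappa_1^2\,\mathbf{v}\cdot j=-5\kappa_1^2m_Nf_N\neq0,
\end{equation}
which is a contradiction.

Thus $\kappa_1\neq\kappa_2$, and Eq.~\eqref{eq:two} gives $\kappa_1\zeta_1=\kappa_2\zeta_2=0$.
If $\zeta_2\neq0$, then $\kappa_2=0$, $\zeta_1=0$, and $\delta b=0$.
In this case
\begin{equation}
\frac{\kappa_1^2v_1^2}{\Sigma(z)}=z+\M_{11}-\frac{(\M_{12})^2}{z+\M_{22}},\qquad \M_{12}=\lambda_{345}v_1v_2-m_{12}^2.
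\end{equation}
By Eq.~\eqref{eq:inputs}, the variation of this function has a constant term $\lambda_{345}v_2\zeta_2$ and a double pole with coefficient $3\lambda_2v_2\zeta_2(\M_{12})^2$.
Both must vanish, so $\lambda_{345}=m_{12}^2=0$.
It follows that $j_1=-\M_{12}\zeta_2=0$, which selects the first line of Eq.~\eqref{eq:j}.
If instead $\zeta_1\neq0$, the same steps give $j_2=0$, which holds for none of the four types.

Conversely, Eq.~\eqref{eq:family} makes $\rho_2$ a mass eigenstate and gives $Y_1=0$.
Then $\zeta_1=\zeta_s=0$, while $b$ and $w$ point along $\rho_1$.
We obtain $\A_0=0$, $\kappa\zeta=0$, $w^\T Cw=0$, and $R=-\lambda_{345}v_2w_1^2\zeta_2=0$.
This completes the proof.
Since every term of Eq.~\eqref{eq:master} vanishes, sufficiency holds to all orders in QCD, without the heavy-quark approximation.
In the family \eqref{eq:family} we thus have $\A=\mathcal{O}(\epsilon^3)$ for protons and neutrons alike.

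The family contains stable vacua.
With $x_a=|\Phi_a|^2-v_a^2/2$ and $x_s=|S|^2-v_s^2/2$, its potential is, up to a constant,
\begin{eqnarray}
V&=&\frac{\lambda_1}{2}x_1^2+\kappa_1x_1x_s+\frac{\lambda_S}{2}x_s^2+\frac{\lambda_2}{2}x_2^2+\frac{m_\chi^2}{2}\chi^2\nonumber\\
&&+\lambda_3\left(|\Phi_1|^2|\Phi_2|^2-|\Phi_1^\dag\Phi_2|^2\right)-2\lambda_5(\mathrm{Im}\,\Phi_1^\dag\Phi_2)^2.
\end{eqnarray}
For $\kappa_1^2<\lambda_1\lambda_S$, $\lambda_3>0$, and $\lambda_5<0$, this is nonnegative, so our vacuum is a global minimum.
The charged and $CP$-odd Higgs bosons have $m_{H^+}^2=\lambda_3v^2/2$ and $m_a^2=-\lambda_5v^2$.

Annihilation remains a tree-level process, because $\kappa_1$ need not be small.
The channels $W^+W^-$, $ZZ$, $H^+H^-$, and $aa$ are all present.
When $m_\chi$ far exceeds the other masses, the quartic vertices dominate.
The four real components of $\Phi_1$ and the field $s$ then give
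\begin{equation}
\langle\sigma_\mathrm{ann}v\rangle\simeq\frac{4\kappa_1^2+\lambda_S^2}{64\pi m_\chi^2}.
\end{equation}
For example, $\kappa_1=0.25$, $\lambda_S=0.3$, and $m_\chi=1~\mathrm{TeV}$ yield $2\times10^{-26}~\mathrm{cm^3/s}$, the size required for a thermal relic.

The absence of $\rho_1$-$\rho_2$ mixing is the familiar fermiophobic limit of the type-I model~\cite{Akeroyd}.
Together with $\kappa_2=0$, it would remove tree-level scattering for an ordinary singlet as well, but loops of $H^\pm$, $a$, and gauge bosons would restore it.
For the pNGB these loops cancel, and $\lambda_{345}=0$ removes the only remaining contribution.

The state $\rho_2$ couples to weak bosons and quarks with modifiers $\sin\beta$ and $1/\sin\beta$, so it resembles the observed Higgs boson at large $\tan\beta$.
The family then predicts a $CP$-even scalar lighter than $\sqrt{\lambda_1}\,v\cos\beta$.
This prediction can be avoided by adding one hard $Z_2$-breaking term, $\lambda_7|\Phi_2|^2(\Phi_1^\dag\Phi_2+\mathrm{H.c.})$.
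It leaves $T_{112}=\lambda_{345}v_2$ unchanged and adds $3\lambda_7v_2^2/2$ to $\M_{12}$.
The sufficiency proof therefore applies to
\begin{equation}
\kappa_2=\lambda_{345}=0,\quad m_{12}^2=\frac32\lambda_7v_2^2,\qquad\text{for which}\quad
\M_{11}=\lambda_1v_1^2+\lambda_7v_2^2\tan\beta.
\end{equation}
The extra doublet can then be heavy at large $\tan\beta$.

\subsection{Upper bound on the cross section}

Consider any number of doublets with $CP$ conservation and flavor-diagonal neutral Yukawa couplings.
Let $\bar\kappa$ be the largest absolute eigenvalue of $\kappa_{ab}$, and let $\bar\xi=\max_q v|y_q|/m_q$.
Let $\bar\lambda$ be the maximum of $8|V_4(\phi)|/|\phi|^4$ over $CP$-even neutral directions, where $V_4$ is the quartic part of $V_H$.
We will show that the amplitude \eqref{eq:radial} gives, for every $m_\chi$,
\begin{equation}\label{eq:bound}
\sigma_\mathrm{SI}\leq\frac{f_N^2m_N^4\,\bar\xi^2\bar\kappa^2}{6912\,\pi^3m_{h_1}^6}
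\left[\lambda_S+\bar\kappa\left(\frac98+\frac{\bar\xi}{16}+\frac{3\bar\lambda v^2}{16m_{h_1}^2}\right)\right]^2.
\end{equation}

Set $D=z+m_{h_1}^2$.
Both diagonal blocks of $\M$ are bounded below by $m_{h_1}^2$, and $|b|\leq\bar\kappa v$.
Equations~\eqref{eq:defs}, \eqref{eq:ell}, and \eqref{eq:zeta} then give
\begin{equation}
\Delta_s\leq\frac1D,\quad \ell\Delta_s\leq\frac{\lambda_S}{D},\quad |w|\leq\frac{\bar\kappa v}{D},\quad
|w|^2\leq\frac{\Sigma}{D}\leq\frac{\lambda_S}{D},\quad |\zeta|\leq\frac{\bar\xi f_Nm_N}{v\,m_{h_1}^2}.
\end{equation}
In particular, $|\A_0|\leq\bar\kappa v|\zeta|\leq\bar\A\equiv\bar\kappa\bar\xi f_Nm_N/m_{h_1}^2$.

A symmetric multilinear form on a Euclidean space attains its norm when all its arguments are equal~\cite{Banach}.
The fourth derivative of $V_4$ thus has norm $3\bar\lambda$, so $|T_{abc}w_aw_b\zeta_c|\leq3\bar\lambda v|w|^2|\zeta|$.
The three terms of Eq.~\eqref{eq:R} are then bounded by $2\bar\kappa\bar\A/D$, $\bar\kappa\bar\A/D$, and $3\bar\lambda v^2\bar\kappa\bar\A/D^2$.
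For $\W_G$ we use Eq.~\eqref{eq:Cheavy} and $\sum_Qf_Q\leq f_N$.
Altogether,
\begin{equation}
|\W|\leq\bar\A\left[\frac{2\lambda_Sz}{D^2}+\frac{3\bar\kappa z^2}{D^3}+\bar\kappa\left(3\bar\lambda v^2+\bar\xi m_{h_1}^2\right)\frac{z^2}{D^4}\right].
\end{equation}

Appendix~\ref{app:loop} shows that $K(z/m_\chi^2)\leq2m_\chi/\sqrt{27z}$.
The integrals we need are
\begin{equation}
\int_0^\infty\frac{z^{1/2}dz}{D^2}=\frac{\pi}{2m_{h_1}},\quad
\int_0^\infty\frac{z^{3/2}dz}{D^3}=\frac{3\pi}{8m_{h_1}},\quad
\int_0^\infty\frac{z^{3/2}dz}{D^4}=\frac{\pi}{16m_{h_1}^3}.
\end{equation}
Hence $|\A|$ is at most $m_\chi\bar\A/(24\sqrt3\,\pi m_{h_1})$ times the square bracket in Eq.~\eqref{eq:bound}.
Inserting this into Eq.~\eqref{eq:sigma} proves the bound.

The leading constant is close to optimal.
Take one doublet with $\bar\kappa\to0$, and let both scalar masses equal $m_\chi$.
By Eq.~\eqref{eq:weak}, the amplitude then reaches a fraction $4-6\sqrt3/\pi\simeq0.69$ of its bound, which is about one half in the cross section.

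We finally apply the bound to the type-I scan ranges of Ref.~\cite{Jiang}, where every quartic coupling is below one in magnitude and hence $\bar\lambda\leq2$.
For $\tan\beta\geq1$, we have $\bar\xi=1/\sin\beta\leq\sqrt2$.
If $h_1$ is the $125~\mathrm{GeV}$ boson and $f_N=0.3$, then
\begin{equation}
\sigma_\mathrm{SI}\leq6.7\times10^{-47}~\mathrm{cm}^2\times\bar\kappa^2(\lambda_S+2.7\bar\kappa)^2,\qquad \bar\kappa=\max(|\kappa_1|,|\kappa_2|).
\end{equation}
All such points with $\bar\kappa\leq0.13$ lie below the strongest LZ limit, whatever the DM mass.
The expectation $\sigma_\mathrm{SI}\leq10^{-50}~\mathrm{cm}^2$ is guaranteed at this order when $\bar\kappa(\lambda_S+2.7\bar\kappa)\leq0.012$.

\section{Conclusions and outlook}
\label{sec:concl}

We have derived the complete leading DM-nucleon amplitude for a pNGB coupled to an arbitrary renormalizable Higgs sector.
Its one-loop part is given in closed form by Eq.~\eqref{eq:closed}.
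Its two-loop gluon part is a one-dimensional integral, which is gauge independent and vanishes as $m_\chi^2$ once all three classes of diagrams are included.

With two doublets, the tree-level cancellation of Ref.~\cite{Jiang} extends to the next order at every DM mass exactly when $\kappa_2=\lambda_{345}=m_{12}^2=0$ and the quarks couple only to $\Phi_2$.
Annihilation is unsuppressed in this family, which has no counterpart with one doublet.
For general multi-doublet parameters, the cross section obeys the bound \eqref{eq:bound}.

The general formula \eqref{eq:master} and the sufficiency of Eq.~\eqref{eq:family} are exact in QCD.
The necessity statements and the bound use the heavy-quark approximation.
The conditions \eqref{eq:family} are not protected by a symmetry.
Their radiative displacement affects $\A$ only at $\mathcal{O}(\epsilon^3)$, an order we have not computed.
We have also not tested the family against collider data.
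Since direct detection is doubly suppressed there, searches for the extra Higgs bosons and for annihilation signals are the natural ways to probe it.

\appendix

\section{Loop functions}
\label{app:loop}

With $k_4=|k|\cos\theta$ and $\tau=k^2/m_\chi^2$, the angular average of the kernel in Eq.~\eqref{eq:master} is
\begin{equation}
\frac2\pi\int_0^\pi d\theta\,\sin^2\theta\,\frac{4\cos^2\theta}{\tau+4\cos^2\theta}=1-\frac{2}{1+\sqrt{1+4/\tau}}=K(\tau).
\end{equation}
The radial measure is $z\,dz/(16\pi^2)$, which gives Eq.~\eqref{eq:radial}.

The function $K$ decreases from 1 to 0, and its inverse is $\tau=(1-K)^2/K$.
Thus $\sqrt\tau K=\sqrt K(1-K)\leq2/\sqrt{27}$.
For $0<\mathrm{Re}\,\nu<1$, integration by parts gives
\begin{equation}\label{eq:mellin}
\int_0^\infty d\tau\,\tau^{\nu-1}K(\tau)=\frac1\nu\int_0^1dK\,(1-K)^{2\nu}K^{-\nu}=\frac{\Gamma(2\nu+1)\Gamma(1-\nu)}{\nu\,\Gamma(\nu+2)}.
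\end{equation}

To evaluate $L$, we set $x=1-K$ and $q(x)=x^2-rx+r$.
Then
\begin{equation}
L(r)=\int_0^1dx\,\frac{x(2-x)}{q}=\int_0^1dx\left[-1+\frac{2-r}{2}\,\frac{q'}{q}+\frac{r(4-r)}{2q}\right].
\end{equation}
Equation~\eqref{eq:L} follows from $\int_0^1dx\,q'/q=-\ln r$ and $\int_0^1dx/q=2\arccos(\sqrt r/2)/\sqrt{r(4-r)}$.

\section{Comparison with the one-doublet result}
\label{app:check}

Take one doublet with portal coupling $\kappa$, and write $h=c_\alpha h_1-s_\alpha h_2$ and $s=s_\alpha h_1+c_\alpha h_2$, where $s_\alpha=\sin\alpha$ and $c_\alpha=\cos\alpha$.
We abbreviate $m_i=m_{h_i}$, $d=m_1^2-m_2^2$, and $D_i=z+m_i^2$.
Then $\kappa vv_s=s_\alpha c_\alpha d$ and $g_1=m_1^2s_\alpha/v_s$, and the $h_1h_1$ component of $\delta\M$ is
\begin{equation}
\delta\M_{h_1h_1}=\frac{f_Nm_Nc_\alpha}{v^2v_sm_2^2}\,B,\qquad B=2vs_\alpha^3d-v_sc_\alpha(3m_2^2+2s_\alpha^2d).
\end{equation}
Matching the double poles and the large-$z$ limit of Eq.~\eqref{eq:W1}, we obtain
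\begin{equation}
\W_1=\frac{f_Nm_N\kappa\,z}{4vv_s^2m_1^2m_2^2}\left(\frac{a_1}{D_1D_2}-\frac{a_2}{D_1^2D_2}-\frac{a_3}{D_1D_2^2}\right),
\end{equation}
with $a_1=8vv_s^4\lambda_S(\lambda_S-\kappa)$ and $a_2=4m_1^4s_\alpha B$.
The coefficient $a_3$ follows from $a_2$ by the relabeling $(c_\alpha,s_\alpha,m_1,m_2)\to(-s_\alpha,c_\alpha,m_2,m_1)$.

After Wick rotation, Eq.~(4.21) of Ref.~\cite{Azevedo} has exactly this form, and its second coefficient equals $a_2$ in sign and normalization.
In the preprint version we consulted, the third coefficient has $s_\alpha^3$ in one place where the relabeling requires $c_\alpha^3$, and the first is $a_1/2$.
We attribute both differences to misprints.
Indeed, $h_1$ cannot propagate in the loop at first order in $\kappa$, so the pole at $D_1=0$ must cancel as $\alpha\to0$.
Since $a_3\to8vm_2^4(m_2^2-m_1^2)$, this requires $a_1\to8vm_2^4$, in agreement with our value.

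\begin{thebibliography}{99}

\bibitem{Bertone} G.~Bertone, D.~Hooper, and J.~Silk, Phys. Rept. \textbf{405} (2005) 279, arXiv:hep-ph/0404175.

\bibitem{LZ} LZ Collaboration, J.~Aalbers \emph{et al.}, Phys. Rev. Lett. \textbf{135} (2025) 011802, arXiv:2410.17036.

\bibitem{Gross} C.~Gross, O.~Lebedev, and T.~Toma, Phys. Rev. Lett. \textbf{119} (2017) 191801, arXiv:1708.02253.

\bibitem{Karamitros} D.~Karamitros, Phys. Rev. D \textbf{99} (2019) 095036, arXiv:1901.09751.

\bibitem{Cai} C.~Cai, Y.-P.~Zeng, and H.-H.~Zhang, JHEP \textbf{01} (2022) 117, arXiv:2109.11499.

\bibitem{Jiang} X.-M.~Jiang, C.~Cai, Z.-H.~Yu, Y.-P.~Zeng, and H.-H.~Zhang, ``Pseudo-Nambu-Goldstone dark matter and two-Higgs-doublet models,'' arXiv:1907.09684.

\bibitem{Azevedo} D.~Azevedo, M.~Duch, B.~Grzadkowski, D.~Huang, M.~Iglicki, and R.~Santos, JHEP \textbf{01} (2019) 138, arXiv:1810.06105.

\bibitem{Ishiwata} K.~Ishiwata and T.~Toma, JHEP \textbf{12} (2018) 089, arXiv:1810.08139.

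\bibitem{Glaus} S.~Glaus, M.~M\"uhlleitner, J.~M\"uller, S.~Patel, T.~R\"omer, and R.~Santos, ``Electroweak corrections in a pseudo-Nambu Goldstone dark matter model revisited,'' arXiv:2008.12985.

\bibitem{Alanne} T.~Alanne, M.~Heikinheimo, V.~Keus, N.~Koivunen, and K.~Tuominen, Phys. Rev. D \textbf{99} (2019) 075028, arXiv:1812.05996.

\bibitem{Abe1} T.~Abe and Y.~Hamada, ``A model of pseudo-Nambu-Goldstone dark matter from a softly broken $SU(2)$ global symmetry with a $U(1)$ gauge symmetry,'' arXiv:2205.11919.

\bibitem{Abe2} T.~Abe, Y.~Hamada, and K.~Tsumura, JHEP \textbf{05} (2024) 076, arXiv:2401.02397.

\bibitem{Cho} G.-C.~Cho and C.~Idegawa, ``Analyzing cancellation mechanism of the dark matter-quark scattering in a complex singlet extension of the Standard Model,'' arXiv:2304.10096.

\bibitem{Biekotter} T.~Biek\"otter, P.~Gabriel, M.~O.~Olea Romacho, and R.~Santos, ``Direct detection of pseudo-Nambu-Goldstone dark matter in a two Higgs doublet plus singlet extension of the SM,'' arXiv:2207.04973.

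\bibitem{SVZ} M.~A.~Shifman, A.~I.~Vainshtein, and V.~I.~Zakharov, Phys. Lett. B \textbf{78} (1978) 443.

\bibitem{Kniehl} B.~A.~Kniehl and M.~Spira, Z. Phys. C \textbf{69} (1995) 77.

\bibitem{Cottingham} W.~N.~Cottingham, Annals Phys. \textbf{25} (1963) 424.

\bibitem{AbeToma} Y.~Abe and T.~Toma, ``Direct detection of pseudo-Nambu-Goldstone dark matter with light mediator,'' Phys. Lett. B \textbf{822} (2021) 136639.

\bibitem{Akeroyd} A.~G.~Akeroyd, Phys. Lett. B \textbf{368} (1996) 89.

\bibitem{Banach} S.~Banach, ``\"Uber homogene Polynome in $(L^2)$,'' Studia Math. \textbf{7} (1938) 36.

\end{thebibliography}

\end{document}
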